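# The critical curve for Lane–Emden systems with Pucci operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponents for which the Lane–Emden system driven by a Pucci extremal operator has positive radial solutions. A continuous, strictly decreasing curve separates solvability in balls from solvability in $\mathbb R^N$. Entire solutions decay fast on the curve and at the scale-invariant rate above it. This proves a conjecture of Maia, Nornberg and Pacella. We also find the asymptotes of the curve, confine it between two explicit hyperbolas, and show that it is the threshold for the exterior Neumann problem.

## 1. Introduction

Let $N\ge2$ and $0<\lambda\le\Lambda$, and let $\mathcal M$ be one of the Pucci operators $\mathcal M^\pm_{\lambda,\Lambda}$. We study radial $C^2$ solutions of
$$\mathcal M(D^2u)+v^p=0,\qquad \mathcal M(D^2v)+u^q=0,\qquad u,v>0,\tag{1}$$
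for $(p,q)\in\mathcal P=\{p,q>0,\ pq>1\}$. Put $\kappa=\lambda/\Lambda$ for $\mathcal M^+$ and $\kappa=\Lambda/\lambda$ for $\mathcal M^-$. Set
$$n=1+\kappa(N-1),\qquad d=n-2,$$
$$\alpha=\frac{2(p+1)}{pq-1},\qquad \beta=\frac{2(q+1)}{pq-1},\qquad S=\frac1{p+1}+\frac1{q+1}.$$
Thus $n$ is the usual dimension-like number $\tilde N_\pm$. The system is invariant under the scaling $(u,v)\mapsto(\gamma^\alpha u(\gamma\,\cdot),\gamma^\beta v(\gamma\,\cdot))$.

A *ground state* is a radial solution in $\mathbb R^N$. A *ball solution* is a radial solution in a ball with $u=v=0$ on the boundary. Let $\mathcal G$ and $\mathcal C$ be the sets of exponents for which these exist, respectively. A solution is *fast* if $r^du$ or $r^dv$ has a finite positive limit as $r\to\infty$. We write $f\asymp g$ if $f/g$ stays between two positive constants.

### Previous results

When $\lambda=\Lambda$, ground states exist exactly when $S\le (N-2)/N$; see Mitidieri [M], Serrin–Zou [SZ], and Bidaut-Véron–Giacomini [BG]. A proof of the corresponding nonradial Liouville theorem was recently announced in [O].

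For the scalar Pucci equation, Felmer and Quaas [FQ] proved that there is a critical exponent. Pacella and Stolnicki [PS1, PS2] treated $N=2$ and refined the bounds on this exponent. Galise, Iacopetti and Leoni [GIL] treated exterior domains.

For the system with $\lambda<\Lambda$, the best results I know are the following.

* Quaas–Sirakov [QS] and Armstrong–Sirakov [AS] proved nonexistence in $\mathbb R^N$ when $\max(\alpha,\beta)\ge d$.
* Maia, Nornberg and Pacella [MNP] proved uniqueness of ground states and ball solutions up to scaling, and showed that $\mathcal P=\mathcal C\sqcup\mathcal G$. They also showed that $(p,q)\in\mathcal C$ if both numbers
$$\frac N{p+1}+\frac n{q+1},\qquad \frac n{p+1}+\frac N{q+1}$$
exceed $\max(N,n)-2$, and that $(p,q)\in\mathcal G$ if both are at most $\min(N,n)-2$. They obtained partial results for the exterior Neumann problem.
* Annuli were treated in [MMN].

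These results leave an open region of exponents undecided. It was conjectured in [MNP] that $\partial\mathcal C$ is a continuous critical curve, that solutions on it are fast, and that it is also the threshold for fast exterior solutions. It was further conjectured that solutions change concavity exactly once for all exponents up to the curve.

### New results

If $n\le2$, then $\mathcal C=\mathcal P$ (see Lemmas 4 and 10). In the three theorems below we assume $n>2$.

**Theorem 1.** *There is a continuous, strictly decreasing bijection*
$$q^*:(2/d,\infty)\to(2/d,\infty),\qquad q^*\circ q^*=\mathrm{id},$$
*with the following properties. Put $q^*(p)=\infty$ for $p\le2/d$, and let $(p,q)\in\mathcal P$.*

*(a) If $q<q^*(p)$, there is a ball solution in every ball, and there is no ground state.*

*(b) If $q=q^*(p)$, there is no ball solution. There is a ground state, unique up to scaling, and it is fast. If, say, $p\ge q$, then at infinity*
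$$u\asymp r^{-d},\qquad v\asymp\begin{cases}r^{-d},&qd>n,\\ r^{-d}\ln r,&qd=n,\\ r^{2-qd},&qd<n.\end{cases}\tag{2}$$

*(c) If $q>q^*(p)$, there is no ball solution. Ground states exist, and each satisfies $u\asymp r^{-\alpha}$ and $v\asymp r^{-\beta}$ at infinity.*

*In cases (a) and (b), each of $u,v$ changes concavity exactly once.*

In (c), $r^\alpha u$ need not converge, as the pseudo-slow solutions of [FQ] show. Positive Dirichlet solutions in a ball are automatically radial [MN], so the statements about balls need no symmetry assumption.

**Theorem 2.** *Let $\ell=\ln\frac N{N-1}$. At every point of the critical curve,*
$$\frac1{p+1}+\frac1{q+1}=\frac{n-2}{n+(n-N)\theta}\qquad\text{for some }\theta\in(0,\ell).\tag{3}$$
*Consequently, let $\lambda<\Lambda$ and put*
$$S_0=\frac{n-2}n,\qquad S_1=\frac{n-2}{n+(n-N)\ell}.$$
*Then case (a) holds if $S\ge\max(S_0,S_1)$, and case (c) holds if $S\le\min(S_0,S_1)$.*

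For $N\ge3$, the hyperbola $S=(N-2)/N$ corresponds to $\theta=2/(N-2)$, which exceeds $2\ell$. So for $\lambda<\Lambda$ the curve lies strictly between the critical hyperbolas of dimensions $n$ and $N$. Both regions of [MNP] lie outside the strip between those hyperbolas, so Theorem 2 strictly enlarges both.

**Theorem 3.** *Let $R>0$. Consider radial solutions of (1) in $\{|x|>R\}$ with one of the boundary conditions*
$$\text{(N)}\quad u'(R)=v'(R)=0,\ \ u(R),v(R)>0;\qquad\qquad\text{(D)}\quad u(R)=v(R)=0.$$

*(i) If $q\le q^*(p)$, neither problem has a solution.*

*(ii) If $q>q^*(p)$, problem (N) has a fast solution. So does problem (D), provided $n':=1+(N-1)/\kappa\ge2$.*

The condition $n'\ge2$ always holds for $\mathcal M^+$. For $\mathcal M^-$ it means $\tilde N_+\ge2$, and I make no existence claim for (D) when it fails.

The main new tool is a comparison principle for the logarithmic derivatives of solutions with *different* exponents. It is proved by sliding in $\ln r$, in the spirit of Berestycki–Nirenberg [BN]. The phase variables and the shooting scheme come from [BG, MNP]. The proofs use only standard ODE theory.

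## 2. Preliminaries

Let $\vartheta(s)=s$ for $s\ge0$ and $\vartheta(s)=\kappa s$ for $s\le0$. Then $\mathcal M$ is a positive multiple of $\sum\vartheta(e_i)$, where the $e_i$ are the eigenvalues. Since $pq\ne1$, positive constants in front of $v^p$ and $u^q$ can be removed by multiplying $u,v$ by constants. We may therefore write (1) as
$$Fu=-v^p,\quad Fv=-u^q,\qquad Fw:=\vartheta(w'')+\frac{N-1}r\vartheta(w').$$
If $u'(r)\ge0$ at some $r>0$, then $u''(r)\le-v^p/\kappa<0$. Hence, once $u'\le0$, it is negative thereafter. Here and below, each statement about $u$ has a symmetric counterpart for $v$.

Where $u',v'<0$, put $t=\ln r$ and $\Gamma=(X,Y,Z,W)$, with
$$X=-\frac{ru'}u,\quad Y=-\frac{rv'}v,\quad Z=-\frac{rv^p}{u'},\quad W=-\frac{ru^q}{v'}.$$
Define
$$A(z)=\begin{cases}n-z,&0\le z\le n-1,\\ N-z/\kappa,&z\ge n-1.\end{cases}$$
This function is strictly decreasing and has Lipschitz constant $L=\max(1,1/\kappa)$. It satisfies $A(n-1)=1$ and $A(\kappa N)=0$.

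The equation for $u$ says that $ru''/u'=1-A(Z)$. In particular, $u''$ has the sign of $n-1-Z$. With a dot denoting $d/dt$, we obtain
$$\begin{aligned}\dot X&=X(X+2-A(Z)),&\qquad\dot Z&=Z(A(Z)-pY),\\ \dot Y&=Y(Y+2-A(W)),&\dot W&=W(A(W)-qX).\end{aligned}\tag{4}$$
Scaling corresponds to translation in $t$. We also have
$$(r^\alpha u)^{pq-1}=XZ(YW)^p,\qquad (r^\beta v)^{pq-1}=(XZ)^qYW.\tag{5}$$
Wherever $u'<0$,
$$\frac d{dt}\ln(r^{n-1}|u'|)=n-A(Z)\asymp Z,\quad\text{that is,}\quad (r^{n-1}|u'|)'\asymp r^{n-1}v^p,\tag{6}$$
with constants depending only on $\kappa$.

**Regular solutions.** These are the solutions that are $C^2$ at the origin, with $u(0),v(0)>0$. Since $u''(0)=-v(0)^p/(\kappa N)$, near the origin they solve the system with $F=\kappa\Delta$. Standard theory gives existence and uniqueness on a maximal interval of positivity $[0,R)$, with $C^2_{\rm loc}$ dependence on $(u(0),v(0),p,q)$. On $(0,R)$ we have $u',v'<0$.

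As $t\to-\infty$, the functions $e^{-2t}X$ and $e^{-2t}Y$ have positive limits, and $Z,W\to\kappa N$. Since $\dot Z<0$ whenever $Z\ge\kappa N$, it follows that
$$0<Z,W<\kappa N,\qquad 0<A(Z),A(W)<n.$$
If $R<\infty$, then (6) shows that $u',v'$ have finite negative limits at $R$, and $u(R)v(R)=0$. For a ball solution we therefore have $X,Y\to\infty$, $X/Y\to1$ and $Z,W\to0$ as $r\to R$.

**Global solutions.** An *outer solution* is a solution that is positive on some $[R,\infty)$, $R>0$, and has $u'(R),v'(R)\ge0$. A *global solution* is a ground state or an outer solution.

The next lemma is essentially known [AS, MNP]. I include the short proof.

**Lemma 4.** *Let $(u,v)$ be a global solution.*

*(i) We have $u',v'<0$ for large $r$. Moreover $X,Y<d$, $u\le Cr^{-\alpha}$, $v\le Cr^{-\beta}$ and $\alpha,\beta<d$. In particular $p,q>2/d$.*

*(ii) The increasing function $r^du$ is bounded if and only if $Z$ decays exponentially as $t\to\infty$. In that case $X\to d$, $\liminf_{t\to\infty} Y>0$, $pd>n$, and (2) holds.*

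*Proof.* (i) Suppose that $u'\ge0$ forever, so that $u\ge c>0$. Then $v'$ eventually becomes negative, and (6) gives $|v'|\ge c'r$ for large $r$. This contradicts $v>0$.

Where $u'<0$ we have $\dot X>X(X-d)$. Since $X$ does not blow up, $d>0$ and $X<d$. By (4), $Z$ and $W$ are bounded for large $t$, so (5) gives the upper bounds on $u,v$. Since $r^du$ and $r^dv$ increase, $\alpha,\beta\le d$.

Note that $q\alpha=\beta+2$ and $p\beta=\alpha+2$. If $\alpha=d$, then $u\asymp r^{-\alpha}$, and (6) gives $v\ge cr^{-\beta}$. Applying (6) again gives $(r^{n-1}|u'|)'\ge c/r$. This is impossible, because $r^{n-1}|u'|=Xr^du$ is bounded. Hence $\alpha<d$, and likewise $\beta<d$. Finally, $pd>p\beta>2$ and $qd>q\alpha>2$.

(ii) If $Z$ decays exponentially, then $r^{n-1}|u'|$ is bounded by (6). As $u\to0$, the function $r^du$ is bounded.

Conversely, suppose that $r^du$ is bounded. Then $r^du$ and $Xr^du$ both increase to finite limits, so $X$ has a limit, which must be $d$. By (6),
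$$|v'|\asymp r^{1-n}\int_1^rs^{n-1-qd}\,ds\qquad(r\to\infty).$$
Integrating from infinity gives (2) and $Y\asymp1$. Boundedness of $r^{n-1}|u'|$ gives $\int^\infty r^{n-1}v^p\,dr<\infty$, and hence $p\min(d,qd-2)>n$. Thus $Z\asymp r^nv^p$ decays exponentially in $t$. ∎

For a ground state, the identities $u(r)=\int_r^\infty|u'|$ and $\frac d{dt}\ln(r|u'|)=2-A(Z)$ give
$$\frac1{X(t)}=\int_t^\infty\exp\Big(\int_t^s\big(2-A(Z(\tau))\big)\,d\tau\Big)ds.\tag{7}$$

**Lemma 5.** *Suppose that the trajectory of a ground state converges as $t\to\infty$. Then the limit satisfies $Z=d-X$ and $W=d-Y$. Either the ground state is fast, or the limit is*
$$M=(\alpha,\beta,d-\alpha,d-\beta).$$

*Proof.* The limit is an equilibrium of (4). The upper bounds on $u,v$ show that it has $X\ge\alpha$ and $Y\ge\beta$. Hence $Z=d-X$ and $W=d-Y$ there. If $Z,W>0$ at the limit, it is $M$.

If $Z=0<W$ at the limit, then $X=d$ and $Y=qd-2$ there, so
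$$\dot Z/Z\to n-p(qd-2)=-(pq-1)(d-\alpha)<0.$$
The case $W=0<Z$ is symmetric. If $Z=W=0$ at the limit, we may assume $p\ge q$. Then $d>\alpha\ge2/(p-1)$, so $\dot Z/Z\to n-pd<0$. In each of these cases Lemma 4(ii) shows that the solution is fast. ∎

## 3. Comparison of solutions with different exponents

In this section $\bar\Gamma$ is the trajectory of a ball solution or of a fast ground state, with exponents $(\bar p,\bar q)$. Its interval of existence is $(-\infty,\bar T)$.

We compare it with the trajectory $\Gamma$ of a solution with exponents
$$p\le\bar p,\qquad q\le\bar q.$$
This second solution is either global, or regular and defined beyond $\bar T$.

For an outer solution, let $\tau_u$ be the time at which $u'=0$. Then $X\to0$ and $Z\to\infty$ as $t\downarrow\tau_u$. We set $X=0$ and $Z=\infty$ on $(-\infty,\tau_u]$, and treat $\tau_v,Y,W$ in the same way. For a regular solution, set $\tau_u=\tau_v=-\infty$. In both cases, for $t>\tau_u$ the equation for $X$ in (4) holds, and $\dot Z\ge Z(A(Z)-pY)$.

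On $(\tau_u,\bar T)$ define $z=\ln(\bar Z/Z)$ and $\varphi=\ln(\bar X/X)$. Then
$$\dot z\le A(\bar Z)-A(Z)-(\bar p\bar Y-pY),\tag{8}$$
$$\dot\varphi=\bar X-X+A(Z)-A(\bar Z).\tag{9}$$
As $t\downarrow\tau_u$, we have $z\to0$ in the regular case and $z\to-\infty$ in the outer case.

Where $z>0$, (8) gives $\dot z\le\bar p(Y-\bar Y)_+$. Since $1-e^{-z}\le z$, we obtain
$$(\bar Z-Z)_+(t)\le\bar p\,\bar Z(t)\int_{-\infty}^t(Y-\bar Y)_+,\qquad (\bar W-W)_+(t)\le\bar q\,\bar W(t)\int_{-\infty}^t(X-\bar X)_+.\tag{10}$$

We say that $\Gamma$ *lies below* $\bar\Gamma$ on an interval if $X\le\bar X$ and $Y\le\bar Y$ there.

**Lemma 6 (no touching).** *If $\Gamma$ lies below $\bar\Gamma$ on $(-\infty,\bar T)$, then one of the following holds.*

*(A) The trajectory $\Gamma$ is regular, $(p,q)=(\bar p,\bar q)$, and $\Gamma=\bar\Gamma$ on $(-\infty,\bar T)$.*

*(B) We have $X/\bar X<1$ and $Y/\bar Y<1$ on $[-\infty,\bar T)$, where the values at $-\infty$ are limits.*

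*Proof.* By (10), $z\le0$. So (9) gives
$$\dot\varphi\le\bar X(1-e^{-\varphi})\le\bar X\varphi.$$
Suppose that (B) fails, say $\varphi(t_0)=0$ with $t_0\in[-\infty,\bar T)$. We have $\varphi\ge0$, and $\bar X$ is integrable at $-\infty$. Gronwall's inequality therefore gives $\varphi=0$ on $(t_0,\bar T)$. By (9), $z=0$ there too.

By (8), $\dot z\le L(Z-\bar Z)\le-LZz$. So if $z$ is negative at some time, it stays negative. It follows that $z\equiv0$ on $(\tau_u,\bar T)$, and in particular $\Gamma$ is regular.

Now (8) gives $\bar p\bar Y\le pY$. Hence $p=\bar p$ and $Y\equiv\bar Y$. The symmetric argument then gives $W\equiv\bar W$, $q=\bar q$ and $X\equiv\bar X$. ∎

**Lemma 7 (comparison at infinity).** *Suppose that $\bar\Gamma$ belongs to a fast ground state. There is $T_0$, depending only on $\bar\Gamma$, such that every global $\Gamma$ lying below $\bar\Gamma$ on $(-\infty,T_0]$ lies below it on $\mathbb R$.*

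*Proof.* By symmetry, assume that $r^d\bar u$ is bounded. By Lemma 4, $\bar X\to d$, $\bar Z$ decays exponentially, and $c:=\inf_{t\ge0}\bar Y>0$. Let $T_0\ge0$, suppose that $\Gamma$ lies below $\bar\Gamma$ up to $T_0$, and put
$$J=\int_{\mathbb R}(X-\bar X)_+\,dt,\qquad B=\sup_{\mathbb R}(Y-\bar Y)_+\le d.$$

The function $\psi=\ln\max(1,X/\bar X)$ is locally Lipschitz and vanishes for $t\le T_0$. It tends to zero at $+\infty$, because $X<d$ and $\bar X\to d$. By (9),
$$\dot\psi\ge(X-\bar X)_+-L(\bar Z-Z)_+\quad\text{a.e.}$$
Integrating and using (10), we get
$$J\le\varepsilon(T_0)B,\qquad \varepsilon(T_0):=L\bar p\int_{T_0}^\infty(t-T_0)\bar Z\,dt.$$
Note that $\varepsilon(T_0)\to0$ as $T_0\to\infty$.

Next put $\chi=\ln(Y/\bar Y)$ and $K=L\bar q\kappa N$. The counterpart of (9), together with (10), gives
$$\dot\chi\ge\bar Y(e^\chi-1)-KJ.$$
If $c(e^\chi-1)>KJ$ at some time after $T_0$, then $\chi$ grows at least linearly from then on. This contradicts $e^\chi\le d/c$. Hence
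$$B\le \frac{dK}cJ\le\frac{dK}c\,\varepsilon(T_0)B.$$
Choose $T_0$ with $dK\varepsilon(T_0)<c$. Then $B=J=0$. ∎

**Proposition 8.** *Suppose that $(\bar p,\bar q)$ admits a ball solution or a fast ground state, and that $(p,q)$, with $p\le\bar p$ and $q\le\bar q$, admits a global solution. Then $(p,q)=(\bar p,\bar q)$, both solutions are ground states, and they agree up to scaling.*

*Proof.* Let $E$ be the set of $s\in\mathbb R$ for which $\Gamma(\cdot-s)$ lies below $\bar\Gamma$ on $(-\infty,\bar T)$. This set is closed. In the fast case take $T_0$ from Lemma 7. In the ball case take $T_0=\bar T$.

We have $X,Y\le Ce^{2t}$ on $\mathbb R$ and $\bar X,\bar Y\ge ce^{2t}$ on $(-\infty,T_0)$. So all large $s$ belong to $E$, by Lemma 7 in the fast case. On the other hand $E\ne\mathbb R$, since otherwise $X(t)\le\bar X(t+s)\to0$ as $s\to-\infty$ for every $t$. Therefore $E$ is not open.

The ratios $X(t-s)/\bar X(t)$ and $Y(t-s)/\bar Y(t)$ extend continuously to $(t,s)\in[-\infty,T_0]\times\mathbb R$. In the ball case they vanish at $t=T_0$. If alternative (B) of Lemma 6 holds for some $s\in E$, then by compactness both ratios remain less than $1$ on $[-\infty,T_0]$ for all nearby shifts. These shifts belong to $E$, again by Lemma 7 in the fast case.

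Since $E$ is not open, alternative (A) holds for some $s$. As $X<d$, this forces $\bar T=\infty$. By (5), the solutions agree up to scaling. ∎

Call a trajectory *monotone* if $X,Y$ are nondecreasing and $Z,W$ are nonincreasing.

**Lemma 9.** *The trajectory of a ball solution is monotone.*

*Proof.* Let $E$ be the set of $s>0$ for which $\bar\Gamma(\cdot-s)$ lies below $\bar\Gamma$ on $(-\infty,\bar T)$. For $s\ge1$ and $t<\bar T$ we have $\bar X(t-s),\bar Y(t-s)\le Ce^{2(t-s)}$. So $E$ contains all large $s$.

Alternative (A) cannot occur for $s>0$, because $\bar X(\cdot-s)$ is bounded near $\bar T$. As in the previous proof, $E$ is open and closed in $(0,\infty)$. Hence $E=(0,\infty)$, so $\bar X,\bar Y$ are nondecreasing. By (10), $\bar Z,\bar W$ are nonincreasing. ∎

## 4. The critical curve

### 4.1 Shooting

We order pairs of exponents componentwise.

**Lemma 10.** *We have $\mathcal P=\mathcal C\sqcup\mathcal G$. The set $\mathcal G$ is closed in $\mathbb R^2$, and with any point it contains all larger points. For every $(p,q)\in\partial\mathcal G$, there is a ground state whose trajectory is a locally uniform limit of trajectories of ball solutions with exponents $(p_j,q_j)\to(p,q)$.*

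*Proof.* Consider the regular solution with $u(0)=1$ and $v(0)=\eta$, on its maximal interval $[0,R)$. Let $\mathcal U\subset(0,\infty)\times\mathcal P$ be the set of $(\eta,p,q)$ for which $R<\infty$ and $u(R)=0<v(R)$. Define $\mathcal V$ symmetrically.

We claim that $(\eta,p,q)\in\mathcal U$ if and only if $X-Y>n$ at some time. Necessity is clear. Conversely, while $X-Y>n$ we have $\dot X>0$ and
$$\frac d{dt}\ln\frac XY\ge X-Y-n>0.$$
So $X-Y=X(1-Y/X)$ increases, and the inequality persists. Then $R<\infty$ by Lemma 4. Also, $X/Y$ stays above a constant greater than $1$, which excludes $v(R)=0$. This proves the claim. It follows that $\mathcal U$ and $\mathcal V$ are open.

By (6), $|u'|\le C\eta^pr$. For small $\eta$, we therefore have $u\ge1/2$ on $[0,\min(1,R))$, and hence $|v'|\ge c\,2^{-q}r$ there. So $(\eta,p,q)\in\mathcal V$ for small $\eta$. Rescaling to $v(0)=1$ shows in the same way that $(\eta,p,q)\in\mathcal U$ for large $\eta$. Both thresholds are locally uniform in $(p,q)$.

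Let $\mathcal K$ be the complement of $\mathcal U\cup\mathcal V$. Its points correspond exactly to ball solutions and ground states. The projection $\mathcal K\to\mathcal P$ is proper by the previous paragraph, and it is onto because $(0,\infty)$ is connected. So $\mathcal P=\mathcal C\cup\mathcal G$. By Proposition 8, the union is disjoint, and $\mathcal G$ contains all points larger than any of its points.

The ground states form a closed subset of $\mathcal K$, since they are characterized by $X,Y\le d$. Hence $\mathcal G$ is closed in $\mathcal P$. By Lemma 4, $p$, $q$ and $pq-1$ all exceed $2/d$ on $\mathcal G$, so $\mathcal G$ is closed in $\mathbb R^2$.

Finally, a point of $\partial\mathcal G$ is a limit of points of $\mathcal C$. By properness, a subsequence of the corresponding initial data converges in $\mathcal K$. The limit gives a ground state, since $\partial\mathcal G\cap\mathcal C=\emptyset$. ∎

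### 4.2 Boundary points are fast

**Lemma 11.** *Every $(p,q)\in\partial\mathcal G$ admits a fast ground state with a monotone trajectory.*

*Proof.* Let $\Gamma_j\to\Gamma$ be as in Lemma 10. By Lemma 9, $\Gamma$ is monotone. It is bounded, so it converges. By Lemma 5, it suffices to exclude $\Gamma(t)\to M$. Suppose that this happens.

*Step 1: a solution of the linearized system.* Choose a closed ball $\mathcal B$ centered at $M$ on which the vector field (4) is smooth and has no other zero. Choose $t_0$ such that $\Gamma(t)$ is interior to $\mathcal B$ for $t\ge t_0$. For large $j$, let $t_j'$ be the first time after $t_0$ at which $\Gamma_j$ reaches $\partial\mathcal B$. This time exists because $\Gamma_j$ blows up, and $t_j'\to\infty$.

The speed $|\dot\Gamma_j|$ is positive on $[t_0,t_j']$. At the two endpoints it is bounded below independently of $j$. Its minimum, attained at some $t_j$, tends to zero. Hence $\Gamma_j(t_j)\to M$. Since $|\ddot\Gamma_j|\le C|\dot\Gamma_j|$ in $\mathcal B$, both $t_j-t_0$ and $t_j'-t_j$ tend to infinity.

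A subsequence of $\dot\Gamma_j(t_j+\cdot)/|\dot\Gamma_j(t_j)|$ therefore converges locally uniformly to a solution $\zeta$ of the linearization at $M$, with
$$|\zeta(t)|\ge1\quad\text{for all }t\in\mathbb R.\tag{11}$$
Write $\zeta=(x,y,-z,-w)$. By Lemma 9, $x,y,z,w\ge0$. With $\alpha'=d-\alpha$ and $\beta'=d-\beta$, the linearization is
$$\dot x=\alpha(x-z),\quad\dot z=\alpha'(py-z),\quad\dot y=\beta(y-w),\quad\dot w=\beta'(qx-w).$$

*Step 2: no such solution exists.* The eigenvalues of this system are the roots of
$$Q(\mu)=pq\,Q(0),\qquad Q(\mu)=(\alpha-\mu)(\beta-\mu)(\alpha'+\mu)(\beta'+\mu).$$
No eigenvector has a zero component.

There is one simple root $\mu_+>\max(\alpha,\beta)$ and one simple root $\mu_-<-\max(\alpha',\beta')$. Any other real root lies in the interval $(-\min(\alpha',\beta'),\min(\alpha,\beta))$. There $\ln Q$ is concave, so the set where $Q\ge pq\,Q(0)$ is convex. This set does not contain $0$, since $pq>1$. The remaining two roots are therefore either nonreal, or real, nonzero and of the same sign.

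Since $x\ge0$ and $\dot x\le\alpha x$, we have $x=O(e^{\alpha t})$ as $t\to\infty$. So $\zeta$ contains no $e^{\mu_+t}$ term. Since $z\ge0$ and $\dot z\ge-\alpha'z$, we have $z=O(e^{-\alpha't})$ as $t\to-\infty$. So $\zeta$ contains no $e^{\mu_-t}$ term.

If the remaining roots are nonreal, the components of $\zeta$ change sign, which is impossible. If they are real, then $\zeta\to0$ at one end of $\mathbb R$, contradicting (11). ∎

### 4.3 A Pohozaev identity

**Lemma 12.** *For a ball solution, or a fast ground state with a monotone trajectory, each of $u,v$ changes concavity exactly once. Moreover, there are $\theta_u,\theta_v\in(0,\ell)$ such that*
$$nS-d\ \ge\ (N-n)\Big(\frac{\theta_u}{p+1}+\frac{\theta_v}{q+1}\Big),\tag{12}$$
*with equality for the ground state.*

*Proof.* The function $Z$ decreases from $\kappa N>n-1$ to a limit less than $n-1$. For a ground state this follows from Lemma 5. If $Z$ were constant on an interval, then by (4) so would be $Y$, $W$ and $X$, and $\Gamma$ would be an equilibrium. So $Z=n-1$ at exactly one time $t_u$, and $u''$ changes sign exactly there. Define $t_v$ similarly.

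Put $a=A(Z)$, $b=A(W)$ and $\omega=r^duv$. From (4),
$$\dot a=\begin{cases}(N-a)(pY-a),&t<t_u,\\ (n-a)(pY-a),&t>t_u,\end{cases}\qquad \frac d{dt}(\omega X)=\omega X(n-a-Y).\tag{13}$$
Consequently,
$$\frac d{dt}(\omega XY)=\omega XY(n+2-a-b),$$
$$\frac d{dt}(\omega Xa)=\omega XY\big(np-(p+1)a\big)+(N-n)\,\mathbf 1_{t<t_u}\frac{\omega X\dot a}{N-a}.$$
Consider the following continuous version of the Rellich–Pohozaev function of [M]:
$$P=\omega\Big(XY-\frac{Xa}{p+1}-\frac{Yb}{q+1}\Big).$$
The formulas above give
$$\dot P=(nS-d)\,\omega XY-(N-n)\Big(\frac{\mathbf 1_{t<t_u}}{p+1}\frac{\omega X\dot a}{N-a}+\frac{\mathbf 1_{t<t_v}}{q+1}\frac{\omega Y\dot b}{N-b}\Big).\tag{14}$$

We have $P(-\infty)=0$. For a ball solution, $P\to R^nu'(R)v'(R)>0$ as $r\to R$. For a fast ground state, where $R=\infty$, both $\omega$ and $P$ decay exponentially as $t\to\infty$. In both cases
$$I:=\int\omega XY\,dt=\int_0^Rr^{n-1}u'v'\,dr$$
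is finite. Since $r^{n-1}|u'|$ increases and $v(R)=0$,
$$\omega X=r^{n-1}|u'(r)|\int_r^R|v'|\,ds<I.$$
Likewise $\omega Y<I$. On $(-\infty,t_u)$ the function $a$ increases from $0$ to $1$, and $\int_0^1da/(N-a)=\ell$. Therefore
$$\theta_u:=\frac1I\int_{-\infty}^{t_u}\frac{\omega X\dot a}{N-a}\,dt\in(0,\ell).\tag{15}$$
Define $\theta_v$ symmetrically. Integrating (14) and dividing by $I$ gives (12). ∎

### 4.4 Proofs of Theorems 1 and 2

**The curve.** By (12), every point of $\mathcal C$ satisfies $d\le(n+|N-n|\ell)S$. So $\mathcal G$ contains all pairs with both $p$ and $q$ large.

By Lemma 11 and Proposition 8, every point of $\partial\mathcal G$ is a minimal element of $\mathcal G$. Conversely, minimal elements clearly lie in $\partial\mathcal G$.

The projection of $\mathcal G$ to the $p$-axis is a half-line with endpoint $p_\infty\ge2/d$. It does not contain $p_\infty$, since otherwise $\partial\mathcal G$ would contain a vertical half-line. For $p>p_\infty$ define
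$$q^*(p)=\min\{q:(p,q)\in\mathcal G\}.$$
The graph of $q^*$ lies in $\partial\mathcal G$, and by minimality it equals $\partial\mathcal G$. Distinct minimal elements are incomparable, so $q^*$ is strictly decreasing. Since $\mathcal G$ is symmetric in $p$ and $q$, the function $q^*$ is an involution of $(p_\infty,\infty)$. As a monotone bijection of an interval, it is continuous.

By Lemma 10,
$$\mathcal G=\{p>p_\infty,\ q\ge q^*(p)\},\qquad\mathcal C=\mathcal P\setminus\mathcal G.$$
On the curve, Lemma 11 gives a fast ground state, and Proposition 8 gives its uniqueness. If $p\ge q$ and $r^dv$ is bounded, then the counterpart of Lemma 4(ii) gives $pd\ge qd>n$ and $u\asymp r^{-d}$. So $r^du$ is bounded whenever $p\ge q$, and (2) holds. The concavity statement follows from Lemma 12.

A point above the curve is not minimal in $\mathcal G$, so by Proposition 8 none of its ground states is fast. The decay rates in (c) then follow from Proposition 13 below.

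**Location.** On the curve, (12) is an equality. So $nS-d=(N-n)\theta S$, where $\theta$ is a weighted mean of $\theta_u$ and $\theta_v$. This is (3). The denominator of $S_1$ is positive, because $(N-1)\ell<1$.

If $\lambda<\Lambda$, then $S$ lies strictly between $S_0$ and $S_1$ on the curve. Every ray $\{(sp,sq):s>0\}$ crosses the curve exactly once, and $S$ strictly decreases along it. This proves Theorem 2.

**The asymptote.** It remains to show that $p_\infty=2/d$. Take points $(p_j,q_j)$ on the curve with $q_j\to\infty$, so that $p_j\to p_\infty$. Translate their monotone fast trajectories $\Gamma_j$ so that $t_u=0$.

We claim that $X_j(0)\to0$. Otherwise $X_j(0)\ge\varepsilon>0$ along a subsequence. Since $0\le\dot X_j\le nX_j$, we have $X_j\ge\varepsilon e^{-nK}$ on $[-K,\infty)$ for every $K>0$. The inequalities $\dot W_j\le W_j(n-q_jX_j)$ and $W_j<\kappa N$ then show that $W_j\to0$ uniformly on every such half-line. By the counterpart of (7), $Y_j\to d$ uniformly there.

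Since $p_jd>2$, we get $p_jY_j\ge3/2$ on $[-K,0]$ for large $j$. On that interval $A(Z_j)\le1$, so $\dot Z_j\le-Z_j/2$. Hence
$$n-1=Z_j(0)\le\kappa Ne^{-K/2},$$
which is false for large $K$. This proves the claim.

For each of these trajectories, (13) shows that $\omega X$ increases on $t\le0$, since there $n-a-Y>n-1-d>0$. At $t=0$ we have $pY\ge1$, because $\dot Z\le0$. Thus, for $t\le0$,
$$\omega X\le pX(0)\,(\omega Y)(0)\le pX(0)\,I.$$
By (15), $\theta_u\le\ell p_jX_j(0)\to0$. Passing to the limit in the equality (12) gives $n/(p_\infty+1)=d$, that is, $p_\infty=2/d$. ∎

## 5. Decay above the curve

**Proposition 13.** *A ground state that is not fast satisfies $u\asymp r^{-\alpha}$ and $v\asymp r^{-\beta}$ at infinity.*

*Proof.* We use sign arguments of the kind developed by Mallet-Paret and Smith [MS] for cyclic feedback systems.

Let $\Xi=(X,Z,-Y,-W)$, and let $\delta$ be either $\Xi(\cdot+s)-\Xi$ with $s>0$, or $\dot\Xi$. By (4), almost everywhere
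$$\dot\delta_i=a_i(t)\delta_i+b_i(t)\delta_{i+1},\qquad i\in\mathbb Z/4\mathbb Z,\tag{16}$$
with locally bounded measurable coefficients and $b_i>0$. The vector $\delta$ never vanishes, since $\Gamma$ is neither periodic nor constant.

Variation of constants gives two facts.

* If all $\delta_i(t_0)$ have the same weak sign, then all $\delta_i$ have that sign strictly for $t>t_0$.
* If all $(-1)^i\delta_i(t_0)$ have the same weak sign, then all $(-1)^i\delta_i$ have that sign strictly for $t<t_0$.

*Step 1: the planar curve $t\mapsto(X,\dot X)$ is injective.* The pair $(X,\dot X)$ determines $Z$. So a self-intersection would give $s>0$ and $t_0$ for which $\delta=\Xi(\cdot+s)-\Xi$ has $\delta_1(t_0)=\delta_2(t_0)=0$.

If $\delta_3(t_0)\delta_4(t_0)\ge0$, then $\delta_1$ and $\delta_2$ have the same fixed strict sign on $(t_0,\infty)$. But (7) shows that if $\delta_2$ has a fixed sign there, then $\delta_1$ has the opposite sign.

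If $\delta_3(t_0)\delta_4(t_0)<0$, then $\delta_1\delta_3>0$ on $(-\infty,t_0)$. This is also impossible, since $X$ and $Y$ both increase near $-\infty$.

*Step 2: a dichotomy.* Now take $\delta=\dot\Xi$. By (16) and an integrating factor, $\delta_{i+1}$ vanishes between any two zeros of $\delta_i$. At a finite accumulation point of the zeros of one component, all four components would therefore vanish. So the zeros are isolated, and $\delta_{i+1}$ changes sign between any two zeros of $\delta_i$.

Consequently, either all of $X,Y,Z,W$ are eventually monotone, or none is. In the first case $\Gamma\to M$ by Lemma 5, and (5) proves the proposition. Assume the second case.

*Step 3: trapping.* Let $t_1$ be the first local maximum of $X$, and let $t_2$ be the next local minimum. We claim that
$$X(t_2)<X(t)<X(t_1)\qquad\text{for all }t>t_2.$$
Otherwise, let $t_*>t_2$ be the first time of equality. Let $[t',t_*]$ be the maximal interval of monotonicity ending at $t_*$. Then $t'\ge t_2$ and $\dot X(t')=0$.

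Suppose that $X(t_*)=X(t_1)$. Over $[X(t'),X(t_1)]$, the arcs traced by $(X,\dot X)$ during $(-\infty,t_1]$ and $[t',t_*]$ are graphs of continuous nonnegative functions of $X$. The first vanishes at the right endpoint and the second at the left endpoint. So they meet, contrary to Step 1. If $X(t_*)=X(t_2)$, the same argument applies to the decreasing arcs traced during $[t_1,t_2]$ and $[t',t_*]$. This proves the claim.

Thus $c\le X\le d-c$ for large $t$, with $c>0$. Suppose that $\liminf_{t\to\infty}Z=0$. Since $\dot Z\le nZ$, there would be arbitrarily long, arbitrarily late intervals on which $Z\le c/2$. On these,
$$\dot X/X=X-d+Z\le-c/2,$$
which contradicts the bounds on $X$. Hence $XZ\asymp1$ at infinity. By symmetry $YW\asymp1$, and (5) finishes the proof. ∎

This completes the proof of Theorem 1.

## 6. Exterior domains: proof of Theorem 3

**Nonexistence.** A solution of (N) is an outer solution. A solution of (D) has $u',v'>0$ just to the right of $R$, so it becomes an outer solution after $R$ is slightly increased. If $q\le q^*(p)$, there is a ball solution or a fast ground state with the same exponents. Proposition 8 then excludes outer solutions. This proves (i).

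**Existence.** Let $q>q^*(p)$. Choose $\sigma\in(0,1)$ such that $(\sigma p,\sigma q)$ lies on the critical curve, and let $(u_*,v_*)$ be the corresponding fast ground state. Put $f_*=v_*^{\sigma p}$, so that $Fu_*=-f_*$.

By scaling, it suffices to treat one small $R$. Fix one of the two boundary conditions. We describe each step for the first equation, and make the symmetric choices for the second at the same time.

*Step 1: the solution operator.* In terms of $g=-w'$, the equation $Fw=-f$ is a first-order equation $g'=\Phi(r,g,f)$. For $r\ge R$, the function $\Phi$ is Lipschitz and positively homogeneous of degree one in $(g,f)$. It is strictly decreasing in $g$ and strictly increasing in $f$.

Let $f$ be continuous on $[R,\infty)$ and positive on $(R,\infty)$, with $f\le Cf_*$ for some $C$. For $m\ge R$, let $g_m$ be the solution with $g_m(m)=0$. By ODE comparison,
$$g_m<0\ \text{ on }(R,m),\qquad 0<g_m\le C|u_*'|\ \text{ on }(m,\infty),$$
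and $g_m$ decreases as $m$ increases. Put $w_m(r)=\int_r^\infty g_m$.

For (N), define $Hf=w_R$. For (D), note that $w_m(R)$ is continuous in $m$ and positive at $m=R$. It is negative for large $m$, since $\int_m^\infty g_m\le Cu_*(m)\to0$ while $\int_R^mg_m$ is negative and decreasing in $m$. Choose $m$ with $w_m(R)=0$, and define $Hf=w_m$. In both cases $Hf>0$ on $(R,\infty)$.

We need the following maximum principle. Suppose that $Fw_i=-f_i$ for $i=1,2$, and that $\phi=w_1-w_2$ tends to zero at infinity. Suppose also that $\phi(R)\le0$ or $\phi'(R)\ge0$. Then
$$\text{every component of }\{\phi>0\}\text{ contains a point where }f_1>f_2.\tag{17}$$
Indeed, $c_1\phi''+c_2\phi'/r=f_2-f_1$, with measurable coefficients bounded between positive constants. If $f_1\le f_2$ on a component, then $\phi'\ge0$ throughout it, since this holds at its left endpoint. But $\phi$ tends to zero at its right endpoint, a contradiction.

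In particular, $Hf$ is uniquely determined, $H$ preserves pointwise order, and $f\le Cf_*$ implies $Hf\le Cu_*$.

*Step 2: $H$ preserves the order of logarithmic derivatives.* Write $f\preceq\bar f$ if $\bar f/f$ is nonincreasing on $(R,\infty)$. We claim that
$$f\preceq\bar f\quad\Longrightarrow\quad Hf\preceq H\bar f.\tag{18}$$
This is a variation-diminishing property in the sense of [K]. If it failed, then for some $c>0$ the function $H\bar f-cHf$ would be negative at one point and positive at a later point. Applying (17) in both directions, the same would be true of $\bar f-cf$. This contradicts $f\preceq\bar f$.

Put $h\equiv1$ for (N) and $h(r)=\int_R^rs^{1-n'}ds$ for (D). Then
$$h\preceq Hf\preceq r^{-d}.\tag{19}$$
To see this, let $w=Hf$ have its maximum at $m$. On $(R,m)$,
$$(r^{n'-1}w')'=-r^{n'-1}f/\kappa.\tag{20}$$
So in case (D), $w$ is a concave function of $h$ there, vanishing at $h=0$, and hence $w/h$ decreases. On $(m,\infty)$, $w/h$ clearly decreases in both cases.

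On $(m,\infty)$, the function $r^{n-1}|w'|$ increases, as in (6). This gives $w\ge r|w'|/d$, so $r^dw$ is nondecreasing there. It is clearly increasing on $(R,m)$. This proves (19).

*Step 3: a subsolution for this order.* Fix $\sigma'\in(\sigma,1)$. Choose $\rho>0$, and then $\varepsilon\in(0,\rho)$, so small that
$$f_*(\rho)>\sigma'f_*(0),\qquad |u_*'(\varepsilon)|\le(\sigma'-\sigma)|u_*'(\rho)|.$$
For $R<\varepsilon/2$ define
$$\underline u=\begin{cases}u_*(\rho)^\sigma\,h/h(\rho)&\text{on }[R,\rho],\\ u_*^\sigma&\text{on }[\rho,\infty),\end{cases}$$
and define $\underline v$ similarly. We claim that, for small $R$,
$$\underline u\preceq H(\underline v^{\,p}),\qquad\underline v\preceq H(\underline u^{\,q}).\tag{21}$$

Let $f=\underline v^{\,p}$, $w=Hf$ and $g=-w'$. Since $f\le f_*$, we have $w\le u_*$. In case (D), the hypothesis $n'\ge2$ gives $h(\varepsilon/2)\to\infty$ and $h(\varepsilon/2)/h(\rho)\to1$ as $R\to0$. So in both cases $f\ge\sigma'f_*$ on $[\varepsilon/2,\infty)$ when $R$ is small.

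For small $R$, the maximum point $m$ of $w$ is less than $\varepsilon$. This is trivial for (N). For (D), if $m\ge\varepsilon$, then (20) gives $r^{n'-1}w'\ge c$ on $(R,\varepsilon/2)$, with $c>0$ independent of $R$. Then $w(\varepsilon/2)\ge c\,h(\varepsilon/2)$, which contradicts $w\le u_*$ for small $R$. Thus $g(\varepsilon)\ge0$.

On $[\varepsilon,\infty)$, the monotonicity and homogeneity of $\Phi$ show that $\sigma'|u_*'|-g$ is nonincreasing wherever it is positive. Hence
$$g(\rho)\ge\sigma'|u_*'(\rho)|-|u_*'(\varepsilon)|\ge\sigma|u_*'(\rho)|.$$
By ODE comparison, $g\ge\sigma|u_*'|$ on $[\rho,\infty)$. Since $w\le u_*$, we obtain $-w'/w\ge-\sigma u_*'/u_*$ there. So $w/\underline u$ is nonincreasing on $[\rho,\infty)$. By (19), it is nonincreasing on $(R,\rho]$ too. This proves (21).

*Step 4: iteration.* Put $u_0=v_0=(r/\rho)^{-d}$, and define
$$u_{k+1}=c_kH(v_k^p),\qquad v_{k+1}=c_k'H(u_k^q),$$
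with constants chosen so that $u_{k+1}(\rho)=v_{k+1}(\rho)=1$. By (18), (19), (21) and induction,
$$\underline u\preceq u_{k+1}\preceq u_k,\qquad\underline v\preceq v_{k+1}\preceq v_k.$$
In particular, $v_k$ lies pointwise between $v_0$ and $\underline v/\underline v(\rho)$. So $v_k^p\le Cf_*$ uniformly in $k$, and each step of the induction is defined.

The ordering and the normalization at $\rho$ show that $u_k(r)$ and $v_k(r)$ are monotone in $k$ for each $r$. They therefore converge pointwise to functions $u,v$ that are positive on $(R,\infty)$.

Because $H$ preserves pointwise order, the bounds on $u_k,v_k$ keep $c_k,c_k'$ in a compact subset of $(0,\infty)$. They also give $u_k\le Cu_*$ and $v_k\le Cv_*$. The differential equations then give uniform $C^2$ bounds on compact subsets of $[R,\infty)$. Passing to the limit, we find
$$Fu=-cv^p,\qquad Fv=-c'u^q$$
for some $c,c'>0$, with the chosen boundary condition. In case (N), $u(R),v(R)\ge1$.

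Multiplying $u$ and $v$ by constants removes $c$ and $c'$. The resulting solution is fast, since $u\le Cu_*$ and $v\le Cv_*$. ∎

## References

[AS] S. N. Armstrong, B. Sirakov, *Nonexistence of positive supersolutions of elliptic equations via the maximum principle*, Comm. Partial Differential Equations 36 (2011).

[BG] M.-F. Bidaut-Véron, H. Giacomini, *A new dynamical approach of Emden–Fowler equations and systems*, Adv. Differential Equations 15 (2010).

[BN] H. Berestycki, L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991).

[FQ] P. Felmer, A. Quaas, *On critical exponents for the Pucci's extremal operators*, Ann. Inst. H. Poincaré Anal. Non Linéaire 20 (2003).

[GIL] G. Galise, A. Iacopetti, F. Leoni, *Liouville-type results in exterior domains for radial solutions of fully nonlinear equations*, arXiv:1907.12985.

[K] S. Karlin, *Total Positivity*, Stanford University Press, 1968.

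[M] E. Mitidieri, *A Rellich type identity and applications*, Comm. Partial Differential Equations 18 (1993).

[MMN] L. Maia, E. Moreira dos Santos, G. Nornberg, *Radial solvability for Pucci–Lane–Emden systems in annuli*, Proc. Roy. Soc. Edinburgh Sect. A, published online 2023.

[MN] E. Moreira dos Santos, G. Nornberg, *Symmetry properties of positive solutions for fully nonlinear elliptic systems*, J. Differential Equations 269 (2020).

[MNP] L. Maia, G. Nornberg, F. Pacella, *Existence, nonexistence and uniqueness for Lane–Emden type fully nonlinear systems*, arXiv:2107.05536.

[MS] J. Mallet-Paret, H. L. Smith, *The Poincaré–Bendixson theorem for monotone cyclic feedback systems*, J. Dynam. Differential Equations 2 (1990).

[O] OpenAI, *The Subcritical Hénon–Lane–Emden Conjecture*, preprint, September 2026.

[PS1] F. Pacella, D. Stolnicki, *On a class of fully nonlinear elliptic equation in dimension two*, arXiv:2101.01428.

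[PS2] F. Pacella, D. Stolnicki, *Oscillatory solutions and critical exponents for fully nonlinear equations*, Electron. J. Differential Equations, Special Issue 01 (2021).

[QS] A. Quaas, B. Sirakov, *Existence and non-existence results for fully nonlinear elliptic systems*, Indiana Univ. Math. J. 58 (2009).

[SZ] J. Serrin, H. Zou, *Existence of positive solutions of the Lane–Emden system*, Atti Sem. Mat. Fis. Univ. Modena 46 (1998), suppl.
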